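\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator\QCSP{QCSP}
\DeclareMathOperator\dom{dom}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The complete classification for quantified Ord-Horn constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every Ord-Horn language $\Gamma$ over the rationals, $\QCSP(\Gamma)$ is either in Co-NP or PSpace-complete, and we give a decidable criterion separating the two cases. Combined with the known border between P and Co-NP-hard, this yields a trichotomy between P, Co-NP-complete and PSpace-complete. An exact classification of this kind was previously available for the Horn equality languages, where the middle class does not occur.
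\end{abstract}

\section{Introduction}

An instance of the \emph{quantified constraint satisfaction problem} $\QCSP(\Gamma)$ is a sentence built from the relations of a fixed language $\Gamma$ with conjunction and both quantifiers. The task is to decide whether it is true. Without the universal quantifier we get the CSP, which on a finite domain is in P or NP-complete \cite{Bulatov,Zhuk20}. The QCSP is less uniform. On a finite domain it is in $\Pi_2^{\mathrm P}$ or PSpace-complete \cite{Zhuk24}, and there are languages for which it is complete for DP, for $\Theta_2^{\mathrm P}$ \cite{ZM} and for $\Pi_2^{\mathrm P}$ \cite{Zhuk24}.

Over infinite domains the first class to be studied was that of the equality languages. Bodirsky and Chen \cite{BC} divided their QCSPs into those in Logspace, those that are NP-complete and those that are Co-NP-hard. Zhuk, Martin and Wrona \cite{ZMW} then showed that $\QCSP(\mathbb N;x=y\rightarrow y=z)$ is PSpace-complete, and hence that every problem in the third group is.

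The next class is that of the \emph{temporal} languages, whose relations are first-order definable in $(\Q;<)$. Their CSPs were classified in \cite{BK}, but for their QCSPs there are only partial results \cite{CW,ChenW,BCW,Wrona14,Wrona21}. The temporal counterpart of the Horn equality languages, to which the hardness theorem of \cite{ZMW} belongs, is the \emph{Ord-Horn} class of Nebel and B\"urckert \cite{NB}. The strongest result on this class that we know of is due to Rydval, Semani\v{s}inov\'a and Wrona \cite{RSW}: every Ord-Horn QCSP is in P or is Co-NP-hard. They also report an example, due to Zhuk, that is Co-NP-complete. Thus the Co-NP-hard cases cannot all be expected to be PSpace-complete, as they were for equality, and their exact complexity was left undetermined.

In this paper we determine it for every Ord-Horn language. Up to reversing the order, there are two further sources of PSpace-hardness besides the relation of \cite{ZMW}. In the absence of all of these, the problem is in Co-NP.

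\subsection{The classification}

An \emph{Ord-Horn clause} has one of the forms
\[
(x_1=y_1\wedge\dots\wedge x_k=y_k)\rightarrow u\le v
\qquad\text{and}\qquad
(x_1=y_1\wedge\dots\wedge x_k=y_k)\rightarrow \bot ,
\]
where $k\ge0$ and variables may repeat. Clauses of the second form are \emph{negative}. An \emph{Ord-Horn language} is a finite set of relations on $\Q$, each defined by a conjunction of such clauses. We need the following Ord-Horn relations.
\[
\begin{array}{ll}
I(t,y,z):\ y=t\rightarrow z=t & \\[2pt]
M^+(t,y,z):\ y=t\rightarrow z\le t & M^-(t,y,z):\ y=t\rightarrow t\le z\\[2pt]
M^+_<(t,y,z):\ y=t\rightarrow z< t & M^-_<(t,y,z):\ y=t\rightarrow t< z\\[2pt]
\multicolumn{2}{l}{H^+(t,y,u,v):\ t<u\wedge t<v\wedge(y=t\rightarrow u<v)}\\[2pt]
\multicolumn{2}{l}{H^-(t,y,u,v):\ u<t\wedge v<t\wedge(y=t\rightarrow u<v)}
\end{array}
\]
The five \emph{hard languages} are
\[
\{I\},\qquad \{H^+\},\qquad \{H^-\},\qquad \{M^+,M^-_<\},\qquad \{M^-,M^+_<\}.
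\]
We write $(\Gamma,<)$ for $\Gamma$ with the strict order added. A language \emph{pp-defines} another if each relation of the second is definable in the first using equality, conjunction and existential quantification.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an Ord-Horn language. If $(\Gamma,<)$ pp-defines a hard language, then $\QCSP(\Gamma)$ is PSpace-complete. Otherwise, $\QCSP(\Gamma)$ is in Co-NP.
\end{thm}

The criterion is decidable, because pp-definability between temporal relations is decidable \cite[Theorem 1]{BPT}.

To separate P from Co-NP-complete we recall two notions. The \emph{guarded} formulas \cite{ChenW} are generated from $x\le y$, the negative clauses and the formulas
$\bigvee_i x\ne x_i\ \vee\ x<y\ \vee\ \bigvee_j y\neq y_j$
by conjunction and by passing from $\psi$ to $\bigwedge_i x_i\le y_i\wedge(\bigvee_i x_i\ne y_i\vee\psi)$. A language is \emph{guarded} if each of its relations has a guarded definition. Call a language \emph{pivoted} if $(\Q;M^+,\ne)$ pp-defines it or $(\Q;M^-,\neq)$ pp-defines it. These are the Ord-Horn languages preserved by the operation called $\pi\pi$ in \cite{RSW}, or by its dual.

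\begin{cor}\label{cor:main}
Let $\Gamma$ be an Ord-Horn language.
\begin{itemize}
\item If $\Gamma$ is guarded or pivoted, then $\QCSP(\Gamma)$ is in P.
\item Else, if $(\Gamma,<)$ pp-defines no hard language, then $\QCSP(\Gamma)$ is Co-NP-complete.
\item Else, $\QCSP(\Gamma)$ is PSpace-complete.
\end{itemize}
\end{cor}
\begin{proof}
The main theorem of \cite{RSW} states that $\QCSP(\Gamma)$ is in P if $\Gamma$ is guarded or pivoted, and is Co-NP-hard otherwise. Now apply Theorem~\ref{thm:main}.
\end{proof}

For example, each of $M^+$ and $M^-_<$ on its own gives a problem in P, while together they give a PSpace-complete one. On the other hand, $M^+$ together with $x\ne y\vee u\ne v$ gives a Co-NP-complete problem (see Section~\ref{sec:class}).

We use the following result as a black box. An equality language is \emph{negative} if its relations are conjunctions of equalities and negative clauses, and \emph{positive} if they are definable from equalities by $\wedge$ and $\vee$.

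\begin{thm}[{\cite[Corollary 1]{ZMW}}]\label{thm:zmw}
If an equality language $\Gamma$ is neither negative nor positive, then $\QCSP(\Gamma)$ is PSpace-complete. In particular, this holds for $\{I\}$.
\end{thm}

\section{Preliminaries}

A \emph{quantified conjunctive formula} over $\Gamma$ is a prenex formula whose quantifier-free part is a conjunction of atoms from $\Gamma$ and equalities. Adding a relation defined by such a formula to $\Gamma$ does not change $\QCSP(\Gamma)$ up to polynomial-time reductions \cite{BC}. We read these formulas as games between Existential (she) and Universal (he). Only the order type of a position matters, so every temporal QCSP is in PSpace.

We identify formulas with the relations they define, and a set of equalities with its conjunction. The \emph{dual} of a relation or statement is obtained by reversing the order. Up to permuting coordinates, the dual of a hard language is a hard language.

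An \emph{inequality} always means a formula $u\le v$. If $R\models u\le v$, we say that $u$ is \emph{below} $v$ in $R$. This is a preorder on the variables, and two variables are \emph{incomparable} if neither is below the other. For a conjunction of Ord-Horn clauses, satisfiability can be decided in polynomial time \cite{NB}, and therefore so can this preorder.

The \emph{kernel} of a tuple is the set of equalities it satisfies. A tuple is \emph{generic} for a preorder if it satisfies the inequalities of the preorder and gives equal values only to equivalent variables. Each linear extension of the order on the equivalence classes gives a generic tuple. Hence an inequality that holds in all generic tuples belongs to the preorder. A \emph{generic tuple of} a satisfiable relation is one that is generic for its preorder. The next lemma is the standard fact behind the algorithm of \cite{NB}.

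\begin{lem}\label{lem:generic}
Let $R$ be Ord-Horn and let $g$ be a tuple with kernel $E$. If $R\wedge E$ is satisfiable and $g$ satisfies all inequalities entailed by $R\wedge E$, then $g\in R$. In particular, a satisfiable Ord-Horn relation contains its generic tuples.
\end{lem}
\begin{proof}
Take a clause of $R$ whose premises hold in $g$. They belong to $E$, so $R\wedge E$ entails the conclusion. The conclusion is therefore not $\bot$, and it holds in $g$.
\end{proof}

Ord-Horn relations are closed under both quantifiers. The quantifier $\forall y$ can be removed from each nontrivial clause separately. If there is a premise $y=s$ with $s$ another variable, substitute $s$ for $y$. Otherwise, if $y$ occurs in the conclusion, replace the conclusion by $\bot$. For $\exists z\,R$, let $g$ satisfy all Ord-Horn clauses entailed by $\exists z\,R$ and let $E$ be its kernel. Then $R\wedge E$ is satisfiable and $g$ is generic for the restriction of its preorder, so $g$ extends to a generic tuple of $R\wedge E$.

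\begin{lem}\label{lem:forall}
Let $R(\bar x,y)$ be Ord-Horn, with $\bar x$ nonempty, and let $g$ be a tuple on $\bar x$ with kernel $E$. Suppose that for every variable $s$ of $\bar x$:
\begin{enumerate}
\item $y$ and $s$ are incomparable in $R\wedge E$;
\item $R\wedge E\wedge y=s$ is satisfiable, and all inequalities on $\bar x$ that it entails hold in $g$.
\end{enumerate}
Then $g\in\forall y\,R$.
\end{lem}
\begin{proof}
Extend $g$ by a value for $y$ and apply Lemma~\ref{lem:generic}. If the value is $g(s)$, the new kernel is generated by $E$ and $y=s$, and we use (2). If the value is new, the kernel is generated by $E$. By (1) the nontrivial inequalities entailed by $R\wedge E$ do not involve $y$, and by (2) they hold in $g$.
\end{proof}

The following lemma is the reason why Theorem~\ref{thm:main} can be stated with pp-definitions.

\begin{lem}\label{lem:hull}
Let $R$ be a relation of positive arity with a quantified conjunctive definition in an Ord-Horn language $\Gamma$. Then $\Gamma$ pp-defines a relation $R'\supseteq R$ such that, for every set $E$ of equalities with $R\wedge E$ satisfiable, $R\wedge E$ and $R'\wedge E$ entail the same inequalities.
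\end{lem}
\begin{proof}
We use induction on the quantifier prefix. If it is empty, take $R'=R$. If $R'$ works for $R$, then $\exists z\,R'$ works for $\exists z\,R$.

For $\forall y\,R(\bar x,y)$ take $R''=\bigwedge_{s\in\bar x}R'(\bar x,s)$, which contains $\forall y\,R$. Suppose $(\forall y\,R)\wedge E$ is satisfiable, and let $g$ be a generic tuple of $R''\wedge E$, with kernel $F$. Then $(\forall y\,R)\wedge E$ entails $F$, so $(\forall y\,R)\wedge F$ is satisfiable. It follows that $y$ is incomparable with each $s$ in $R\wedge F$, and that $R\wedge F\wedge y=s$ is satisfiable. The latter relation entails the same inequalities as $R'\wedge F\wedge y=s$, and those on $\bar x$ hold in $g$ because $(g,g(s))\in R'$. By Lemma~\ref{lem:forall}, $g\in\forall y\,R$. So every inequality entailed by $(\forall y\,R)\wedge E$ holds in all generic tuples of $R''\wedge E$, and is entailed by $R''\wedge E$.
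\end{proof}

\section{$\QCSP(\Q;H^+)$ and $\QCSP(\Q;M^+,M^-_<)$}\label{sec:hard}

One reduction will serve for both languages. Each of them pp-defines $<$: project $H^+$ to $t,u$, or take $M^-_<(u,u,v)$.

A \emph{condition} is a formula built from variables with $\wedge$ and $\vee$. For a condition $\varphi$ and a variable $h$, let $\varphi[h]$ be the statement obtained by reading each variable $p$ of $\varphi$ as $p=h$.

\begin{lem}\label{lem:gadget}
Given conditions $\varphi$ and $\psi$, we can construct in polynomial time
\begin{enumerate}
\item[(a)] a pp-definition over $\{H^+\}$ of
\[\max(t,f)<\min(c,d)\ \wedge\ \bigl(\varphi[t]\wedge\psi[f]\rightarrow c<d\bigr);\]
\item[(b)] a pp-definition over $\{M^+,M^-_<\}$ of $\varphi[c]\wedge\psi[d]\rightarrow c<d$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $K_\varphi(h,u,v)$ be $h<u\wedge h<v\wedge(\varphi[h]\rightarrow u<v)$. For a single variable this is $H^+$. Further, $K_{\varphi\vee\psi}=K_\varphi\wedge K_\psi$ and
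\[K_{\varphi\wedge\psi}(h,u,v)=\exists w\ K_\varphi(h,u,w)\wedge K_\psi(h,w,v).\]
Indeed, if $\varphi[h]$ fails we take $w$ just above $h$, and if $\psi[h]$ fails we take $w$ large. In the same way the required relation is
\[f<c\wedge t<d\wedge\exists w\ \bigl(K_\varphi(t,c,w)\wedge K_\psi(f,w,d)\bigr).\]

(b) Note that $M^+(v,v,u)$ is $u\le v$. Let $N_\varphi(h,z)$ be $\varphi[h]\rightarrow z\le h$. For a single variable this is $M^+$. Further, $N_{\varphi\vee\psi}=N_\varphi\wedge N_\psi$ and
\[N_{\varphi\wedge\psi}(h,z)=\exists w\ N_\varphi(h,w)\wedge h\le w\wedge N_\psi(w,z),\]
since $w=h$ is forced when $\varphi[h]$ holds, and $w$ can be large otherwise. The required relation is
\[\exists w\,\exists z\ N_\varphi(c,w)\wedge c\le w\wedge M^-_<(c,w,z)\wedge N_\psi(d,z).\]
If $\varphi[c]$ and $\psi[d]$ hold, this says $\exists z\ c<z\le d$. If $\varphi[c]$ fails, take $w>c$ and $z$ small. If $\psi[d]$ fails, take $w=c$ and $z$ large.
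\end{proof}

We reduce from Quantified 3-Satisfiability. Let
\[\Phi=\exists X_1\forall Y_1\dots\exists X_n\forall Y_n\ \theta,\]
where $n\ge1$ and $\theta$ is a nonempty 3-CNF. Put $V_i=\{X_1,Y_1,\dots,X_i,Y_i\}$.

As in \cite{ZMW}, a Boolean value is encoded by a pair of variables. Existential's Boolean moves are made by halving, in the manner of Savitch's theorem \cite{Savitch}. Universal holds a pair $c>d$ and hopes to end with a constraint that demands $c<d$. Existential plays new points, and their position decides which of $c$ and $d$ he can keep. In case (b) a record of the play is only visible from the point at which it was written, so Universal must copy the whole record in each round.

The sentence $\Psi$ has \emph{left} variables $\ell_0,\dots,\ell_n$ and \emph{right} variables $r_0,\dots,r_n$. Its prefix is
\[\exists t\,\exists f\ \exists r_0\exists\ell_0\quad \exists r_1\exists\ell_1\,\forall\bar p_1\quad\dots\quad\exists r_n\exists \ell_n\,\forall\bar p_n,\]
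followed by the existential variables from Lemma~\ref{lem:gadget}. Here $\bar p_i$ consists of $p^0_{i,Z}$ and $p^1_{i,Z}$ for all $Z\in V_i$. Each left or right variable $c$ has a \emph{home} $\eta(c)$. In case (a) the home of a left variable is $t$ and that of a right variable is $f$. In case (b) each variable is its own home.

A left variable $c$ \emph{reads $Z=\beta$ in round $i$} if $p^\beta_{i,Z}=\eta(c)$. A right variable $d$ does so if $p^{1-\beta}_{i,Z}=\eta(d)$. The variables \emph{alive in round $0$} are $\ell_0$ and $r_0$. For $i\ge1$, a variable $c\in\{\ell_j,r_j\}$ is \emph{alive in round $i$} if $j\le i$ and the following hold.
\begin{enumerate}
\item In round $i$, $c$ reads at least one value for each $Z\in V_i$.
\item If $j=i$, then in round $i$ it reads $X_i=1$ if it is left, and $X_i=0$ if it is right.
\item If $j<i$, then in round $i$ it reads $X_i=0$ if it is left, and $X_i=1$ if it is right. Moreover, $c$ is alive in round $i-1$, and for each $Z\in V_{i-1}$ there is a value that $c$ reads for $Z$ in both rounds $i-1$ and $i$.
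\end{enumerate}
Being alive in round $n$ is expressed by $\varphi[\eta(c)]$ for a condition $\varphi$ with $O(n^2)$ occurrences of variables. The constraints of $\Psi$ are $t<f$, then $f<r_i<\ell_i$ for $0\le i\le n$, and finally, for each left $c$ and right $d$:
\begin{equation}\label{eq:final}
\parbox{0.8\textwidth}{if $c$ and $d$ are alive in round $n$, and in that round $c$ reads all literals of some clause of $\theta$ as false, then $c<d$.}
\end{equation}
By Lemma~\ref{lem:gadget}, $\Psi$ can be written in polynomial time over either language. An \emph{$i$-pair} is a pair $(c,d)$ of a left and a right variable that are both alive in round $i$. It is \emph{inverted} if $c>d$.

\begin{thm}\label{thm:equiv}
$\Psi$ is true if and only if $\Phi$ is true.
\end{thm}

\begin{lem}
If $\Phi$ is true, then so is $\Psi$.
\end{lem}
\begin{proof}
Existential will obey $t<f<r_i<\ell_i$ and will give distinct values to all left and right variables.

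Let $(c,d)$ be an $i$-pair with $i\ge1$. The homes $\eta(c)$ and $\eta(d)$ have different values, and for each $Z\in V_i$ both values occur among $p^0_{i,Z},p^1_{i,Z}$. Hence $c$ and $d$ each read exactly one value for $Z$, and it is the same value. This gives an assignment $\alpha_i$ to $V_i$, which does not depend on the pair. In case (a) this is because the homes are fixed. In case (b) it is because the values of $p^0_{i,X_1},p^1_{i,X_1}$ determine the pair. By the definition of being alive:
\begin{itemize}
\item if $\alpha_i(X_i)=0$, then $d=r_i$ and $c$ is alive in round $i-1$;
\item if $\alpha_i(X_i)=1$, then $c=\ell_i$ and $d$ is alive in round $i-1$.
\end{itemize}
Let $\alpha_0$ be empty. Existential maintains the following invariant: \emph{if there is an inverted $i$-pair, then $\alpha_i$ is a winning position for her in $\Phi$.} It holds for $i=0$. Consider round $i\ge1$.

Suppose there is no inverted $(i-1)$-pair. Then she can place $r_i<\ell_i$ above $f$ and all left variables alive in round $i-1$, and below all right variables alive in that round. No $i$-pair is inverted.

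Suppose $(c_0,d_0)$ is an inverted $(i-1)$-pair, and let $X_i=\beta$ be a winning move from $\alpha_{i-1}$. If $\beta=1$, she places $r_i<\ell_i$ above all earlier left and right variables. An inverted $i$-pair must then have the form $(\ell_i,d)$, with $\alpha_i(X_i)=1$. Since $(c_0,d)$ is an $(i-1)$-pair, $d$ reads exactly $\alpha_{i-1}$ in round $i-1$. By (3), $\alpha_i$ extends $\alpha_{i-1}$, so it is winning whatever the value of $Y_i$. If $\beta=0$, she places $r_i<\ell_i$ above $f$ and below all earlier left and right variables. An inverted $i$-pair then has the form $(c,r_i)$, and we argue in the same way with $(c,d_0)$.

At the end, each $n$-pair either has $c<d$ or reads an assignment satisfying $\theta$. So all constraints (\ref{eq:final}) hold.
\end{proof}

\begin{lem}
If $\Phi$ is false, then so is $\Psi$.
\end{lem}
\begin{proof}
We may assume that Existential obeys $t<f<r_i<\ell_i$. After round $i$, Universal holds an inverted $i$-pair $(c,d)$ and an assignment $\alpha_i$ to $V_i$, read by both $c$ and $d$, from which he wins $\Phi$. He starts with $(\ell_0,r_0)$.

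When $r_i<\ell_i$ have been played, we have $c>r_i$ or $\ell_i>d$, since otherwise $c\le r_i<\ell_i\le d$. In the first case he takes the pair $(c,r_i)$ and sets $X_i=0$. Otherwise he takes $(\ell_i,d)$ and sets $X_i=1$. His strategy in $\Phi$ supplies $Y_i$, which completes the extension $\alpha_i$ of $\alpha_{i-1}$. For each $Z\in V_i$, with $\beta=\alpha_i(Z)$, he plays $p_{i,Z}^{\beta}$ at the home of the left member of the new pair and $p_{i,Z}^{1-\beta}$ at the home of the right member. Both members are then alive in round $i$ and read $\alpha_i$.

Since $\alpha_n$ falsifies $\theta$, his last pair violates (\ref{eq:final}).
\end{proof}

This proves Theorem~\ref{thm:equiv}. Duality and Theorem~\ref{thm:zmw} give the other three hard languages.

\begin{cor}\label{cor:hard}
The QCSP of each hard language is PSpace-complete.
\end{cor}

\section{Membership in Co-NP}

Throughout this section $\Gamma$ is an Ord-Horn language such that $(\Gamma,<)$ pp-defines no hard language. Let $\mathcal C$ be the set of relations pp-definable in $(\Gamma,<)$, and $\mathcal Q$ the set of those with a quantified conjunctive definition in it.

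We first restrict the effect that one extra equality can have on a relation in $\mathcal Q$. We then use this to compute, in polynomial time, the inequalities entailed by a \emph{satisfiable} formula. Finally we show that unsatisfiability can be certified by guessing one move of Universal at a time.

\subsection{The effect of one equality}

The next two lemmas concern only the inequalities entailed by a satisfiable relation and by its satisfiable conjunctions with an equality. By Lemma~\ref{lem:hull}, it is enough to prove them for relations in $\mathcal C$.

\begin{lem}\label{lem:local}
Let $R\in\mathcal Q$, let $t$ and $y$ be incomparable in $R$, and suppose $R\wedge y=t\models u\le v$. Then either $R$ entails one of $u\le v$, $y\le v$, $u\le y$, or else
\[R\wedge y=t\ \models\ u\le t\wedge t\le v.\]
\end{lem}
\begin{proof}
Suppose that $R\in\mathcal C$ is a counterexample. Then $R$ has a tuple with $t=y<u\le v$ or one with $u\le v<t=y$. By duality we assume the first. So neither $u$ nor $v$ is below $t$ or $y$, and the only nontrivial inequalities that $R$ can entail on these four variables are $t\le u$, $t\le v$, $y\le u$ and $v\le u$. By Lemma~\ref{lem:generic}, the projection $S(t,y,u,v)$ of $R$ contains every injective tuple with $t<v<u$ and $y<u$. We claim that
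\[t<u'\ \wedge\ t<v'\ \wedge\ \exists u\,\exists v\ \bigl(S(t,y,u,v)\wedge u'<u\wedge v<v'\bigr)\]
defines $H^+(t,y,u',v')$, which is a contradiction. Assume $t<u'$ and $t<v'$. If $y\ne t$, choose $v\neq y$ between $t$ and $v'$, and choose $u$ large. If $y=t$, the formula implies $u'<u\le v<v'$. Conversely, if $y=t$ and $u'<v'$, an automorphism of $(\Q;<)$ moves the tuple with $t=y<u\le v$ to one with the given $t$ and with $u,v$ between $u'$ and $v'$.
\end{proof}

We say that $\Gamma$ is
\begin{itemize}
\item \emph{rigid} if, whenever $x,y$ are incomparable in $R\in\mathcal Q$ and $R\wedge x=y$ is satisfiable, every equality entailed by $R\wedge x=y$ follows from $x=y$ and the equalities entailed by $R$;
\item \emph{upward} if, whenever $R\in\mathcal Q$ and $R\wedge a=b$ is satisfiable and entails $u\le v$, the relation $R$ entails one of $u\le v$, $a\le v$, $b\le v$;
\item \emph{downward} if its dual is upward.
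\end{itemize}

\begin{lem}\label{lem:three}
$\Gamma$ is rigid, upward or downward.
\end{lem}
\begin{proof}
Suppose that rigidity fails for $R\in\mathcal C$ and $x,y$. After identifying variables, we may assume that $R$ entails no equality between distinct variables. We first show that, up to duality, $M^-_<\notin\mathcal C$ and $\mathcal C$ contains a relation $F(x,y,a,b)$ such that
\begin{equation}\label{eq:F}
\parbox{0.8\textwidth}{$F\wedge x=y$ is satisfiable and entails $a=b$, and $F$ contains all tuples with $x\ne y$ and $\max(x,y)<a<b$.}
\end{equation}

\textbf{Case 1.} $R\wedge x=y$ entails $z=x$ for a third variable $z$. Let $B(x,y,z)$ be the projection of $R$. As $x,y$ are incomparable, $z$ cannot be both below one of them and above one of them. By duality assume that it is below neither. Then $B$ contains all tuples with $x\ne y$ and $z>\max(x,y)$, and $B\wedge x=y$ is the relation $x=y=z$.

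If $z$ were also above neither, $B$ would contain all injective triples, and
\[\exists u\,\exists v\ B(x,y,u)\wedge B(x,y,v)\wedge B(u,v,z)\]
would define $I$. So $z$ is above one of them, say $x$, and the projection of $B$ to $x,z$ is $\le$. Now $\exists z\,(B(x,y,z)\wedge w\le z)$ defines $M^+(x,y,w)$. Hence $M^-_<\notin\mathcal C$. We take $F=B(x,y,a)\wedge B(x,y,b)$.

\textbf{Case 2.} Otherwise, $R\wedge x=y$ entails $a=b$ for two further variables, and does not entail $a=x$. By duality assume that $R$ has a tuple with $x=y<a=b$. Then neither $a$ nor $b$ is below $x$ or $y$, and by symmetry we may assume that $b$ is not below $a$. The projection $F(x,y,a,b)$ of $R$ satisfies (\ref{eq:F}) by Lemma~\ref{lem:generic}. Moreover $M^-_<\notin\mathcal C$, because
\[t<u\ \wedge\ t<v\ \wedge\ \exists a\,\exists b\ \bigl(F(t,y,a,b)\wedge u<a\wedge M^-_<(a,b,v)\bigr)\]
defines $H^+(t,y,u,v)$. Indeed, for $y\ne t$ we take $a<b$ large, while for $y=t$ the last conjunct asks for $a=b$ strictly between $u$ and $v$.

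We now show that $\Gamma$ is upward. Suppose $S\in\mathcal C$, that $S\wedge a=b$ is satisfiable and entails $u\le v$, and that none of $u,a,b$ is below $v$ in $S$. Then $S$ does not entail $a=b$, so we may assume that $b$ is not below $a$. By Lemma~\ref{lem:generic}, $S$ has a tuple with $v<a<b$ and $v<u$. With new variables $t,y,u',v'$, let $T(t,y,u',v')$ be obtained from
\[F(t,y,a,b)\ \wedge\ S\ \wedge\ u'<u\ \wedge\ v<v'\]
by existentially quantifying all variables of $S$. An automorphism moves the tuple just found to one in which $v$ is as small, and $a,b,u$ are as large, as we please. So $T$ contains every tuple with $y\ne t$, and entails no nontrivial inequality. Also, $T\wedge y=t$ is satisfiable and entails $u'\le v'$. By Lemma~\ref{lem:local} it entails $t\le v'$. Therefore $\exists u'\exists v'\,(T\wedge v'<z)$ defines $M^-_<(t,y,z)$, a contradiction.
\end{proof}

\subsection{The inequalities entailed by a satisfiable formula}

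\begin{thm}\label{thm:entail}
There is a polynomial-time procedure which, given a quantified conjunctive formula $\Phi$ over $\Gamma$ with at least one free variable, returns a set of inequalities on the free variables. If $\Phi$ is satisfiable, these are exactly the inequalities entailed by $\Phi$.
\end{thm}

In all cases, then, the output is entailed by $\Phi$. For the proof we may assume that
\[\Phi(x_1,\dots,x_m)=Q_{m+1}x_{m+1}\dots Q_nx_n\ \phi\]
is satisfiable. For $m\le i\le n$, let $W_i(x_1,\dots,x_i)$ be $Q_{i+1}x_{i+1}\dots Q_nx_n\,\phi$. This relation is in $\mathcal Q$, and it is the set of positions from which Existential wins. Let $\Omega=W_m\wedge\dots\wedge W_n$.

A \emph{context} is a set $\sigma$ of equalities $y=s$, where $y$ is universal, $s$ is an earlier variable, and no variable occurs twice as a left side. The set of left sides is $\dom\sigma$. By $\sigma|_i$ we denote the part of $\sigma$ whose left sides are among $x_1,\dots,x_i$.

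\begin{lem}\label{lem:omega}
Let $\sigma$ be a context.
\begin{enumerate}
\item $\Omega\wedge\sigma$ is satisfiable, and $\Phi$ is the projection of $\Omega$ to the free variables.
\item $\Omega\wedge\sigma$ and $\Omega\wedge\sigma|_i$ have the same projection to $x_1,\dots,x_i$.
\item A universal variable outside $\dom\sigma$ is incomparable in $\Omega\wedge\sigma$ with every earlier variable.
\end{enumerate}
\end{lem}
\begin{proof}
From a winning position, Existential can stay in winning positions whatever Universal does. Let Universal play according to $\sigma$ from that position on. This gives (1) and (2). For (3), let him give an arbitrary value to the variable in question.
\end{proof}

We will use the following consequence without further comment. If $R$ is entailed by $\Omega\wedge\sigma$, the variable $y\notin\dom\sigma$ is universal and $s$ is earlier than $y$, then $y$ and $s$ are incomparable in $R$, and $R\wedge y=s$ is satisfiable.

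Let $q\ge2$ bound the arities in $\Gamma$. A context is \emph{admissible} if it has at most $2q$ equalities or has the form
\[\tau_{t,p}=\{\,y=t : y\text{ is universal and later than }x_p\,\},\qquad t\in\{x_1,\dots,x_p\}.\]
There are polynomially many admissible contexts. The procedure starts from the set $D$ of Ord-Horn clauses of $\phi$ and closes it under the following rule:
\begin{quote}
if $\sigma$ is admissible and $D\wedge\sigma\models x_j\le x_k$, add the clause $\sigma|_{\max(j,k)}\rightarrow x_j\le x_k$ to $D$.
\end{quote}
The rule is a form of universal reduction \cite{KKF}. With the contexts $\tau_{t,p}$ it is essentially the rule used for $M^+$ in \cite{RSW}. The closure is reached in polynomial time, and $\Omega\models D$ by Lemma~\ref{lem:omega}(2).

Suppose that $D$ entails $x_j=x_k$ for some $j<k$. By Lemma~\ref{lem:omega}(3), $x_k$ is not universal. (If it is, then $\Phi$ was unsatisfiable and the procedure may stop with any output.) Since $\Omega\models x_j=x_k$, adding this equality to $\phi$ does not change $\Phi$. So we substitute $x_j$ for $x_k$, record the equality if $x_k$ is free, and start again. After at most $n$ restarts, $D$ entails no equality between distinct variables. The procedure then returns the inequalities on the free variables that follow from $D$ and the recorded equalities.

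From now on $\Phi$ and $D$ are those of the last run. Write $u\sqsubseteq_\sigma v$ if $D\wedge\sigma\models u\le v$, and $\sqsubseteq$ for $\sqsubseteq_\emptyset$. Then $\sqsubseteq$ is a partial order. For admissible $\sigma$ and $u,v$ among $x_1,\dots,x_i$, the rule gives
\begin{equation}\label{eq:red}
u\sqsubseteq_\sigma v\quad\Longrightarrow\quad u\sqsubseteq_{\sigma|_i}v .
\end{equation}
To prove Theorem~\ref{thm:entail} it remains to establish the following for $i=m$.
\begin{quote}
$(\mathrm G_i)$\quad If $W_i\models u\le v$, then $u\sqsubseteq v$.
\end{quote}
We proceed by downward induction. The statement $(\mathrm G_n)$ is trivial, and $(\mathrm G_{i+1})$ implies $(\mathrm G_i)$ if $x_{i+1}$ is existential. If $y=x_{i+1}$ is universal, it suffices to prove the following.
\begin{quote}
$(*_i)$\quad For $s,u,v$ among $x_1,\dots,x_i$, if $W_{i+1}\wedge y=s\models u\le v$, then $u\sqsubseteq v$.
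\end{quote}
Indeed, Lemma~\ref{lem:forall} then puts in $W_i$ every tuple on $x_1,\dots,x_i$ that is generic for $\sqsubseteq$. The procedure is symmetric under duality. So by Lemma~\ref{lem:three} there are two cases to consider, upward and rigid. Each needs an additional induction hypothesis.

\subsection{The upward case}

Adding equalities one at a time, we obtain the following from the definition of upward.
\begin{equation}\label{eq:up}
\parbox{0.8\textwidth}{Let $R\in\mathcal Q$ and let $R\wedge E$ be satisfiable. If no variable of $E$ is below $v$ in $R$, then the same variables are below $v$ in $R\wedge E$ as in $R$.}
\end{equation}
For $\tau=\tau_{t,p}$ with $t$ among $x_1,\dots,x_i$, put
\[A=\{u\in\{x_1,\dots,x_i\}:u\sqsubseteq_\tau t\},\qquad C=\{u\in A:t\sqsubseteq_\tau u\},\]
and let $K=\{c=t:c\in C\}$. The additional hypothesis is the following.
\begin{quote}
$(\mathrm U_i)$\quad For every such $\tau$, if $W_i\wedge K\models u\le t$, then $u\in A$.
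\end{quote}

\begin{lem}
If $\Gamma$ is upward, then $(\mathrm G_i)$ and $(\mathrm U_i)$ hold for all $m\le i\le n$.
\end{lem}
\begin{proof}
The statement $(\mathrm U_n)$ holds because $D\wedge\tau$ entails $\phi\wedge K$. If $x_{i+1}$ is existential, then $(\mathrm U_{i+1})$ implies $(\mathrm U_i)$. So let $y=x_{i+1}$ be universal, and assume $(\mathrm G_{i+1})$ and $(\mathrm U_{i+1})$. Below, $s,u,v$ range over $x_1,\dots,x_i$.

\textbf{Proof of $(*_i)$.} Suppose $W_{i+1}\wedge y=s\models u\le v$. If $W_{i+1}\models u\le v$, use $(\mathrm G_{i+1})$. Otherwise, as $y$ is not below $v$ and $\Gamma$ is upward, $W_{i+1}\models s\le v$. Hence $s\sqsubseteq v$. By Lemma~\ref{lem:local} we also have $W_{i+1}\wedge y=s\models u\le s$. The context $\tau_{s,i}$ contains $y=s$, so $(\mathrm U_{i+1})$ gives $u\sqsubseteq_{\tau_{s,i}}s$. By (\ref{eq:red}), $u\sqsubseteq s$, and so $u\sqsubseteq v$. This proves $(*_i)$ and $(\mathrm G_i)$.

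\textbf{Proof of $(\mathrm U_i)$.} If $y\notin\dom\tau$, then $\tau|_i$ is empty. In this case $C=\{t\}$ by (\ref{eq:red}), and $(\mathrm G_i)$ suffices. So suppose that $\tau$ contains $y=t$. Then $(\mathrm U_{i+1})$ says that
\begin{equation}\label{eq:IH}
W_{i+1}\wedge K\wedge y=t\ \models\ u\le t\quad\Longrightarrow\quad u\in A.
\end{equation}
The equalities $K$ hold in $\Omega\wedge\tau$, and hence in $\Omega\wedge\tau|_i$. Put $R_s=W_{i+1}\wedge K\wedge y=s$. We make two claims.

\emph{Claim 1. If $v\in A\setminus C$ and $R_s\models u\le v$, then $u\sqsubseteq v$ and $u\in A\setminus C$.}
No $c\in C$ has $c\sqsubseteq v$, since this would put $v$ in $C$. By $(*_i)$, no member of $C$ is below $v$ in $W_{i+1}\wedge y=s$. By (\ref{eq:up}), $W_{i+1}\wedge y=s$ already entails $u\le v$. So $u\sqsubseteq v$ by $(*_i)$, and it follows that $u\in A\setminus C$.

\emph{Claim 2. If $R_s\models u\le t$, then $u\in A$.}
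If $s\in C$, or if $W_{i+1}\wedge K\models u\le t$, this is (\ref{eq:IH}). Otherwise, $W_{i+1}\wedge K\models s\le t$ because $\Gamma$ is upward. So $s\in A\setminus C$ by (\ref{eq:IH}). Lemma~\ref{lem:local} gives $R_s\models u\le s$, and Claim 1 applies.

Let $h$ be a generic tuple of $W_i\wedge K$. Let $E$ be the set of equalities that $h$ satisfies between variables outside $A$. They are entailed by $W_i\wedge K$, so they hold in $\Omega\wedge\tau|_i$. Define a tuple $g$ on $x_1,\dots,x_i$ in three layers. The lowest layer is $A\setminus C$, ordered strictly by a linear extension of $\sqsubseteq$. Next comes $C$, with one common value. The remaining variables come on top, ordered as in $h$, with the same ties. The kernel of $g$ is generated by $K\cup E$.

We check that $g\in W_i$ using Lemma~\ref{lem:forall}. The requirements of incomparability and satisfiability hold because $\Omega\wedge\tau|_i$ entails $W_{i+1}\wedge K\wedge E$. Suppose $R_s\wedge E\models u\le v$.
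\begin{itemize}
\item Let $v\notin A$. If $u\in A$, then $g(u)<g(v)$. If $u\notin A$, then $g$ orders $u,v$ as $h$ does, and $h(u)\le h(v)$ because $(h,h(s))\in R_s\wedge E$.
\item Let $v\in A$. By the two claims, no variable of $E$ is below $v$ in $R_s$. By (\ref{eq:up}), $R_s\models u\le v$. The claims now give $g(u)\le g(v)$.
\end{itemize}
Thus $g\in W_i\wedge K$. As $g(u)>g(t)$ for all $u\notin A$, we have $(\mathrm U_i)$.
\end{proof}

\subsection{The rigid case}

For distinct variables $a$ and $b$, an \emph{$(a,b)$-context} is a context $\sigma$ with $a,b\notin\dom\sigma$ in which every right side is $a$ or $b$. It is \emph{small} if each of $a$ and $b$ occurs at most $q$ times as a right side. Small contexts are admissible. The additional hypothesis is now the following.
\begin{quote}
$(\mathrm R_i)$\quad Let $a,b$ be among $x_1,\dots,x_i$ and let $\sigma=\sigma|_i$ be an $(a,b)$-context. If $W_i\wedge\sigma\models a\le b$, then $a\sqsubseteq_{\sigma'}b$ for some small $\sigma'\subseteq\sigma$.
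\end{quote}

\begin{lem}
If $\Gamma$ is rigid, then $(\mathrm G_i)$ and $(\mathrm R_i)$ hold for all $m\le i\le n$.
\end{lem}
\begin{proof}
If $x_{i+1}$ is existential, both statements are inherited from $i+1$. So suppose that either $i=n$, or $y=x_{i+1}$ is universal and both statements hold for $i+1$.

\textbf{Proof of $(*_i)$, for $i<n$.} Suppose $W_{i+1}\wedge y=s\models u\le v$. By Lemma~\ref{lem:local}, either $W_{i+1}\models u\le v$ and we use $(\mathrm G_{i+1})$, or $W_{i+1}\wedge y=s$ entails $u\le s$ and $s\le v$. In the second case $(\mathrm R_{i+1})$ and (\ref{eq:red}) give $u\sqsubseteq s\sqsubseteq v$. So $(\mathrm G_i)$ holds.

\textbf{Proof of $(\mathrm R_i)$.} Fix $a,b,\sigma$ with $W_i\wedge\sigma\models a\le b$. A \emph{vertex} is one of $x_1,\dots,x_i$ that is not in $\dom\sigma$. Under $\sigma$, each of $x_1,\dots,x_i$ is equal to a unique vertex. By $(\mathrm G_i)$, $W_i$ entails no nontrivial equality. Adding the equalities of $\sigma$ one at a time and using rigidity, we see that $W_i\wedge\sigma$ entails only the equalities that follow from $\sigma$. Hence its preorder $\preceq$ is a partial order on the vertices.

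A pair $(z,z')$ of distinct vertices is an \emph{edge} if $S\wedge\rho\models z\le z'$ for some $\rho\subseteq\sigma$, where
\begin{itemize}
\item for $i=n$, we require $S=\phi$ and $|\rho|\le q$;
\item for $i<n$, we require $S$ to be $W_{i+1}\wedge y=s$ with $s\in\{z,z'\}$.
\end{itemize}
We call $(S,\rho)$ a \emph{witness}. Any inequality on $x_1,\dots,x_i$ entailed by $S\wedge\rho$ is entailed by $W_i\wedge\sigma$. In particular, $z\preceq z'$ for every edge, so the edges form an acyclic graph.

\emph{Claim 1. There is a directed path from $a$ to $b$.}
Order the vertices strictly, in any way that respects the edges, and extend by $\sigma$ to a tuple $g$. It is enough to show $g\in W_i$, since then $a$ precedes $b$ in every such ordering.

For $i=n$, take a clause of $\phi$ whose premises hold in $g$. Let $\rho$ consist of the equalities of $\sigma$ whose left sides occur in the clause. Then $|\rho|\le q$, and $\rho$ implies the premises. As $\phi\wedge\rho$ is satisfiable, the conclusion is an inequality. The vertices corresponding to its two sides coincide or form an edge, so it holds in $g$.

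For $i<n$ we use Lemma~\ref{lem:forall}, in which it suffices to consider vertices. Let $s,z,z'$ be vertices with $W_{i+1}\wedge\sigma\wedge y=s\models z\le z'$. By Lemma~\ref{lem:local}, either the equality $y=s$ is not needed, or both $z\le s$ and $s\le z'$ are entailed. So there is a path of at most two edges from $z$ to $z'$, and $g(z)\le g(z')$. This proves the claim.

Take a shortest path $a=z_0,z_1,\dots,z_k=b$. For each edge $(z_j,z_{j+1})$ choose a witness $(S_j,\rho_j)$ with $\rho_j$ minimal under inclusion.

\emph{Claim 2. If $j>0$, then $\rho_j$ has no equality with right side $a$. If $j+1<k$, it has none with right side $b$.}
The two statements are dual, and we prove the first. Suppose $\rho_j$ contains $y'=a$, and let $\rho$ be the rest of $\rho_j$. Apply Lemma~\ref{lem:local} to the relation $S_j\wedge\rho$, the equality $y'=a$ and the inequality $z_j\le z_{j+1}$. By minimality, $S_j\wedge\rho$ does not entail this inequality. If $S_j\wedge\rho\models z_j\le y'$ or $S_j\wedge\rho_j\models z_j\le a$, then $z_j\preceq a$. This is impossible, since $a\preceq z_j$ and $z_j$ is a different vertex. What remains is
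\[S_j\wedge\rho\ \models\ y'\le z_{j+1}.\]
If $i=n$, or if $S_j$ is $W_{i+1}\wedge y=z_{j+1}$, then $(S_j,\rho_j)$ witnesses an edge $(a,z_{j+1})$, which shortens the path. Otherwise $S_j$ is $W_{i+1}\wedge y=z_j$. Apply Lemma~\ref{lem:local} again, to the relation $W_{i+1}\wedge\rho$, the equality $y=z_j$ and the inequality $y'\le z_{j+1}$. As $y$ is incomparable with all earlier variables, there are two possibilities. One is $W_{i+1}\wedge\rho\models y'\le z_{j+1}$, and then $(a,z_{j+1})$ is again an edge. The other gives $S_j\wedge\rho\models z_j\le z_{j+1}$, against minimality. This proves the claim.

By Claim 2, each $\rho_j$ is a $(z_j,z_{j+1})$-context. There is a small $\rho_j'\subseteq\rho_j$ with $z_j\sqsubseteq_{\rho'_j}z_{j+1}$. For $i=n$ we take $\rho_j$ itself. For $i<n$ we apply $(\mathrm R_{i+1})$ to $\rho_j$ together with the equality $y=s$ from $S_j$, and then remove that equality by (\ref{eq:red}). By Claim 2, the right side $a$ occurs only in $\rho'_0$ and the right side $b$ only in $\rho'_{k-1}$. So $\sigma'=\bigcup_j\rho'_j$ is small, and $a\sqsubseteq_{\sigma'}b$.
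\end{proof}

This completes the proof of Theorem~\ref{thm:entail}.

\subsection{Certifying unsatisfiability}

\begin{thm}\label{thm:conp}
If $\Gamma$ is Ord-Horn and $(\Gamma,<)$ pp-defines no hard language, then $\QCSP(\Gamma)$ is in Co-NP.
\end{thm}
\begin{proof}
We give a nondeterministic polynomial-time algorithm that accepts exactly the unsatisfiable quantified conjunctive formulas $\Phi(\bar x)$ with $\bar x$ nonempty. A sentence can be given a dummy free variable.

Leading existential variables may be made free. If no quantifier is left, we test satisfiability directly. Otherwise $\Phi=\forall y\,\Psi(\bar x,y)$, and we do the following, starting with $E=\emptyset$.
\begin{enumerate}
\item Run the procedure of Theorem~\ref{thm:entail} on $\Psi\wedge E\wedge y=s$ for each $s$ in $\bar x$. Let $P$ be the preorder on $\bar x$ generated by $E$ and all returned inequalities on $\bar x$. If $P$ implies an equality that does not follow from $E$, add it to $E$ and repeat this step.
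\item Run the procedure on $\Psi\wedge E$. If it returns an inequality between $y$ and a variable of $\bar x$, accept.
\item Otherwise guess $s$ in $\bar x$, and continue with the formula $\Psi\wedge E\wedge y=s$.
\end{enumerate}
Each pass removes a quantifier and adds at most linearly many equalities, so the running time is polynomial.

By induction on the repetitions of step 1, $\Phi$ entails $P$ and $E$. Suppose $\Phi$ is satisfiable. Then $y$ is incomparable with all of $\bar x$ in $\Psi\wedge E$, so step 2 does not accept, and every formula in step 3 is satisfiable. Thus no branch accepts.

Suppose $\Phi$ is unsatisfiable and step 2 does not accept. We show that one of the formulas in step 3 is unsatisfiable. If none is, then the procedure was exact in the last repetition of step 1 and in step 2. A tuple generic for $P$ has kernel generated by $E$, and so it satisfies the hypotheses of Lemma~\ref{lem:forall}. It therefore satisfies $\Phi$, a contradiction. By induction, some branch accepts.
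\end{proof}

\section{The remaining cases}

\subsection{Removing the strict order}

Our criterion refers to $(\Gamma,<)$, whereas the hardness is claimed for $\Gamma$. The next lemma closes this gap.

\begin{lem}\label{lem:strict}
Let $\Gamma$ be an Ord-Horn language such that $(\Gamma,<)$ pp-defines a hard language. Then either $\Gamma$ is an equality language that is neither negative nor positive, or $<$ has a quantified conjunctive definition in $\Gamma$.
\end{lem}
\begin{proof}
Call a formula \emph{plain} if it is a conjunction of inequalities and negative clauses. Note that $<$ has a plain definition. Suppose $\psi$ is plain and $\psi\wedge y=t$ is satisfiable. Any tuple that is generic for the preorder generated by $y=t$ and the inequalities of $\psi$ satisfies $\psi$, because its kernel is entailed by $\psi\wedge y=t$. So if $\psi\wedge y=t$ entails $u\le v$ and $\psi$ does not, then in $\psi$ the variable $u$ is below one of $t,y$, and one of $t,y$ is below $v$. This property passes to projections, and it fails for each of $I$, $M^+$, $M^-$, $H^+$ and $H^-$. Hence some $R\in\Gamma$ has no plain definition.

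Suppose first that the preorder of $S\wedge E$ is symmetric for every $S\in\Gamma$ and every set $E$ of equalities. Then each conclusion $u\le v$ in a clause of $S$ can be replaced by $u=v$, so $\Gamma$ is an equality language. It is not negative, since $R$ is not plain. If $R$ were positive, it would contain, along with a generic tuple, all tuples with a larger kernel. It would then be a conjunction of equalities, which is plain. So $\Gamma$ is not positive either.

Otherwise a projection of some $S\wedge E$ is $<$ or $\le$, and we need only consider $\le$. As $R$ is not plain, it is nonempty and there is a tuple $g\notin R$ that satisfies all inequalities entailed by $R$. Choose $g$ with as many distinct values as possible. It is not generic, so some value is shared by inequivalent variables. Among the variables with that value, take a minimal equivalence class and lower its value slightly. The resulting tuple $g'$ still satisfies the inequalities entailed by $R$, so $g'\in R$ by the choice of $g$.

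Identify the variables of $R$ that are equal in $g'$, name them $x_1,\dots,x_k$ in increasing order, and add the constraints $x_1\le\dots\le x_k$. We obtain a relation $T$ that contains all strictly increasing tuples but, for some $i$, no tuple whose only tie is $x_i=x_{i+1}$. If $T\wedge x_i=x_{i+1}$ is unsatisfiable, the projection of $T$ to $x_i,x_{i+1}$ is $<$. If it is satisfiable, then by Lemma~\ref{lem:generic} it entails $x_j=x_{j+1}$ for some $j\ne i$. By duality assume $j>i$, and consider
\[\exists w\,\forall z\,\exists\bar x'\ \bigl(T\wedge x_j\le w\wedge z\le x_{j+1}\bigr),\]
where $\bar x'$ lists the variables of $T$ other than $x_i$ and $x_{i+1}$. This formula is false when $x_i=x_{i+1}$, as Universal plays $z>w$. It is true when $x_i<x_{i+1}$, as Existential plays $w>x_{i+1}$ and then a strictly increasing tuple with $x_j\le w$ and $x_{j+1}$ large. So it defines $x_i<x_{i+1}$.
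\end{proof}

\subsection{The classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(\Gamma,<)$ pp-defines no hard language, apply Theorem~\ref{thm:conp}. Otherwise apply Lemma~\ref{lem:strict}. In its first case $\QCSP(\Gamma)$ is PSpace-complete by Theorem~\ref{thm:zmw}. In its second case a hard language has a quantified conjunctive definition in $\Gamma$, and we conclude by Corollary~\ref{cor:hard}.
\end{proof}

We finish by verifying the example $\Gamma_0=\{M^+,\ x\ne y\vee u\ne v\}$ from the introduction. Its QCSP is Co-NP-hard by \cite{RSW}. Choose operations $f_1,f_2\colon\Q^2\to\Q$ that send the pairs $(a,b)$ with $a\le0$ below those with $a>0$, and compare pairs inside each half as follows.
\begin{center}
\begin{tabular}{c|l|l}
 & $a\le 0$ & $a>0$\\ \hline
$f_1$ & by $a$ alone & lexicographically by $(b,a)$\\
$f_2$ & lexicographically by $(a,b)$ & by $b$ alone
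\end{tabular}
\end{center}
Both preserve $<$, $\le$ and $M^+$. Both preserve negative clauses, since $f_1(a,b)$ determines $a$ and $f_2(a,b)$ determines $b$. So they preserve every relation pp-definable in $(\Gamma_0,<)$. However, $f_1$ violates $H^+$ on the tuples $(0,0,1,2)$ and $(0,1,3,2)$. The operation $f_2$ violates $H^-$ on $(1,2,0,-1)$ and $(2,2,0,1)$, violates $I$ and $M^-$ on $(1,2,0)$ and $(0,0,0)$, and violates $M^-_<$ on $(1,2,0)$ and $(0,0,1)$. Hence $\QCSP(\Gamma_0)$ is Co-NP-complete.

\section{Conclusions}

Every Ord-Horn QCSP is in P, Co-NP-complete or PSpace-complete, so the further classes found over finite domains are not needed here. The classification of all temporal QCSPs remains open. Corollary~\ref{cor:hard} applies to any temporal language that defines a hard language. Our upper bound, by contrast, depends throughout on Lemma~\ref{lem:generic}, which fails outside Ord-Horn. A natural next case is that of the languages preserved by the operation $\mathrm{mi}$ of \cite{BK}, whose complexity is left open in \cite{BCW,RSW}.

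\begin{thebibliography}{99}

\bibitem{BC}
{\sc Bodirsky, M., and Chen, H.}
Quantified equality constraints.
{\em SIAM J. Comput. 39}, 8 (2010), 3682--3699.

\bibitem{BCW}
{\sc Bodirsky, M., Chen, H., and Wrona, M.}
Tractability of quantified temporal constraints to the max.
{\em Int. J. Algebra Comput. 24}, 8 (2014), 1141--1156.

\bibitem{BK}
{\sc Bodirsky, M., and K\'ara, J.}
The complexity of temporal constraint satisfaction problems.
{\em J. ACM 57}, 2 (2010), 9:1--9:41.

\bibitem{BPT}
{\sc Bodirsky, M., Pinsker, M., and Tsankov, T.}
Decidability of definability.
{\em J. Symb. Log. 78}, 4 (2013), 1036--1054. arXiv:1012.2381.

\bibitem{Bulatov}
{\sc Bulatov, A.~A.}
A dichotomy theorem for nonuniform CSPs.
In {\em FOCS 2017}, pp.~319--330.

\bibitem{CW}
{\sc Charatonik, W., and Wrona, M.}
Quantified positive temporal constraints.
In {\em CSL 2008}, LNCS 5213, pp.~94--108.

\bibitem{ChenW}
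{\sc Chen, H., and Wrona, M.}
Guarded Ord-Horn: a tractable fragment of quantified constraint satisfaction.
In {\em TIME 2012}, pp.~99--106.

\bibitem{KKF}
{\sc Kleine B\"uning, H., Karpinski, M., and Fl\"ogel, A.}
Resolution for quantified Boolean formulas.
{\em Inf. Comput. 117}, 1 (1995), 12--18.

\bibitem{NB}
{\sc Nebel, B., and B\"urckert, H.-J.}
Reasoning about temporal relations: a maximal tractable subclass of Allen's interval algebra.
{\em J. ACM 42}, 1 (1995), 43--66.

\bibitem{RSW}
{\sc Rydval, J., Semani\v{s}inov\'a, \v{Z}., and Wrona, M.}
Identifying tractable quantified temporal constraints within Ord-Horn.
In {\em ICALP 2024}, LIPIcs 297, article 151. arXiv:2402.09187.

\bibitem{Savitch}
{\sc Savitch, W.~J.}
Relationships between nondeterministic and deterministic tape complexities.
{\em J. Comput. Syst. Sci. 4}, 2 (1970), 177--192.

\bibitem{Wrona14}
{\sc Wrona, M.}
Tractability frontier for dually-closed Ord-Horn quantified constraint satisfaction problems.
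In {\em MFCS 2014}, LNCS 8634, pp.~535--546.

\bibitem{Wrona21}
{\sc Wrona, M.}
Tractability frontier for dually-closed temporal quantified constraint satisfaction problems.
arXiv:2109.02721 (2021).

\bibitem{Zhuk20}
{\sc Zhuk, D.}
A proof of the CSP dichotomy conjecture.
{\em J. ACM 67}, 5 (2020), 30:1--30:78.

\bibitem{Zhuk24}
{\sc Zhuk, D.}
$\Pi_2^P$ vs PSpace dichotomy for the quantified constraint satisfaction problem.
arXiv:2404.03844 (2024).

\bibitem{ZM}
{\sc Zhuk, D., and Martin, B.}
QCSP monsters and the demise of the Chen conjecture.
In {\em STOC 2020}, pp.~91--104.

\bibitem{ZMW}
{\sc Zhuk, D., Martin, B., and Wrona, M.}
The complete classification for quantified equality constraints.
In {\em SODA 2023}. Preprint on arXiv, April 2021.

\end{thebibliography}
\end{document}
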